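\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exmp}{Example}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\title[Translation lengths on extension graphs]{On the rationality of translation lengths on extension graphs: a short proof and a common denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baik, Seo and Shin proved that a right-angled Artin group acts on its extension graph with rational asymptotic translation lengths, and that these lengths have a common denominator when the defining graph has girth at least $6$. We obtain both statements from one short argument about words, which also shows that the girth hypothesis is unnecessary. The only results we quote are the normal form theorem and the description of the centralizer of a generator.
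\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be an automorphism of a connected graph with edge metric $d$. Its \emph{asymptotic translation length} is
$$\tau(g)=\lim_{n\to\infty}\frac{d(x,g^n\cdot x)}{n},$$
where $x$ is any vertex, and $g$ is \emph{loxodromic} if $\tau(g)>0$. The number $\tau(g)$ is invariant under conjugation, and the triangle inequality gives
\begin{equation}\label{eq:tau}
k\,\tau(g)\le d(x,g^k\cdot x)\qquad\text{for every vertex $x$ and every $k\ge1$.}
\end{equation}

For several natural actions, these lengths are rational with bounded denominators. Gromov \cite{Gro} proved this for a hyperbolic group acting on its Cayley graph, and Delzant \cite{Del} found a short proof. Bowditch \cite{Bow} proved it for a mapping class group acting on the curve graph. For the right-angled Artin group $A(\Gamma)$ of a finite connected graph $\Gamma$, the counterpart of the curve graph is the extension graph $\Gamma^e$ of Kim--Koberda \cite{KK13,KK14}. Baik--Seo--Shin \cite[Main Theorem]{BSS} showed that every loxodromic of $A(\Gamma)$ has rational asymptotic translation length on $\Gamma^e$, and that there is a common denominator if $\Gamma$ has girth at least $6$. Genevois \cite{Gen} proved rationality for all graph products, and bounded the denominators whenever $\Gamma$ has no induced $4$-cycle.

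We give an elementary proof of the theorem of Baik--Seo--Shin in the following stronger form.

\begin{thmalpha}[Main Theorem]\label{thm:main}
Let $\Gamma$ be a finite connected simplicial graph with vertex set $V$, and put $N=|V|\cdot 8^{|V|}$. For every loxodromic $g\in A(\Gamma)$ there is $1\le k\le N$ such that $g^k$ translates along a bi-infinite geodesic of $\Gamma^e$. In particular, all asymptotic translation lengths of $A(\Gamma)$ on $\Gamma^e$ are rational, and $N!$ is a common denominator.
\end{thmalpha}

We know of no earlier proof that a common denominator exists for every $\Gamma$.\footnote{The introduction of \cite{LL22} quotes this statement from the 2021 preprint of \cite{BSS}. The revised version of \cite{BSS} asserts it only for girth at least $6$.} Our proof rests on the following notion.

\begin{defn*}[Transit set]
Let $g$ be an automorphism of a connected graph. The \emph{cost} of a sequence of vertices $y_1,\dots,y_n$ is $\sum_{c=1}^{n-1}d(y_c,g\cdot y_{c+1})$. A finite set $F$ of vertices is a \emph{transit set} for $g$ if the least cost of an $n$-term sequence in $F$ is at most $n\tau(g)+o(n)$ as $n\to\infty$.
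\end{defn*}

The cost is the length of a shortest path visiting $g\cdot y_1,\ g^2\cdot y_2,\dots,g^n\cdot y_n$ in this order. The first step is an application of the pigeonhole principle.

\begin{thmalpha}[Theorem \ref{thm:transit}]\label{thm:B}
If a loxodromic $g$ has a transit set $F$, then $g^k$ translates along a bi-infinite geodesic for some $1\le k\le |F|$.
\end{thmalpha}

The second step is to find a transit set with at most $N$ vertices (Proposition \ref{prop:general}). We encode a geodesic of $\Gamma^e$ by giving each letter of a reduced word for $g^n$ an integer label, which records when the geodesic uses that letter. No label exceeds a later label by more than $3$. If the labels are chosen as small as possible, then the place where the geodesic leaves a given copy of $g$ is determined by one vertex of $\Gamma$ and three subsets of $V$. This accounts for the value of $N$.

For comparison, the proof in \cite{BSS} uses the separation of $\Gamma^e$ by stars, the classification of loxodromics, and an analysis of all syllable decompositions of the powers of $g$. From these it builds a locally finite, isometrically embedded, invariant subgraph, to which it applies a lemma of Bowditch on hyperbolic graphs. A second construction is needed for the common denominator. The proof in \cite{Gen} goes through the geometry of quasi-median graphs, and covers many groups that we do not treat. We use none of these tools, nor the hyperbolicity of $\Gamma^e$.

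The proof of Theorem \ref{thm:main} ends in Section \ref{sec:general}. Our $N$ is crude, and the bounds of \cite{BSS,Gen} can be much smaller where they apply. In Section \ref{sec:girth} we check that transit sets also give the bound of \cite{BSS}.

\begin{thmalpha}[Baik--Seo--Shin \cite{BSS}]\label{thm:C}
If $\Gamma$ has girth at least $6$, then Theorem \ref{thm:main} holds with $N$ equal to the maximum degree of $\Gamma$.
\end{thmalpha}

\subsection{Sources of the ideas}
Selecting geodesics that pass through uniformly finite sets is Bowditch's strategy \cite{Bow}, which \cite{BSS} brought to extension graphs. Theorem \ref{thm:B} is the classical minimum cycle mean argument for weighted digraphs; see Karp \cite{Karp}. Lemmas \ref{lem:path} and \ref{lem:exist} are a form of Kim--Koberda's comparison of distance with star length \cite{KK14}. The vertices $z_p$ below appear in \cite{BSS} and correspond to hyperplanes in \cite{Gen}. Lemma \ref{lem:inv} is close in spirit to the almost additivity of star length proved by Lee--Lee \cite{LL22}. Placing each letter as early as possible is the idea behind the Cartier--Foata normal form \cite{CF}. What we add is the count in Proposition \ref{prop:general}.

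\section{Preliminary}\label{sec:prelim}

Throughout, $\Gamma$ is a finite connected simplicial graph with vertex set $V$, and $v_0\in V$ is a fixed base vertex. We write $\lk(v)$ for the set of neighbors of $v$ in $\Gamma$, and $\st(v)=\lk(v)\cup\{v\}$.

\subsection{Right-angled Artin group}
The group $A(\Gamma)$ is generated by $V$, subject to the relations that adjacent vertices commute. A \emph{letter} is a symbol $s^{\pm1}$ with $s\in V$, and $s$ is its \emph{generator}. Two letters commute exactly when their generators are equal or adjacent. A \emph{swap} exchanges two consecutive commuting letters of a word. A word is \emph{reduced} if no shorter word represents the same element. We use the following standard facts \cite{Ser,HM}.
\begin{itemize}
\item[(F1)] A word that is not reduced contains a subword $s^{\epsilon}Us^{-\epsilon}$, where $s\in V$, $\epsilon=\pm1$, and every letter of $U$ commutes with $s$. Two reduced words for the same element are related by swaps.
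\item[(F2)] The centralizer of $v\in V$ is $\langle\st(v)\rangle$.
\end{itemize}

A word is \emph{cyclically reduced} if no shorter word represents a conjugate element. The next lemma is well known.

\begin{lem}\label{lem:power}
If $w$ is cyclically reduced, then $w^n$ is reduced for every $n\ge1$.
\end{lem}

\begin{proof}
Otherwise take a shortest subword $s^\epsilon Us^{-\epsilon}$ of $w^n$ as in (F1). Then $s^\epsilon$ occurs in it only once, so by periodicity it is no longer than $w$. Hence it lies in a cyclic permutation of $w$, which can therefore be shortened. This is a contradiction.
\end{proof}

\subsection{Extension graph}
The vertices of $\Gamma^e$ are the conjugates in $A(\Gamma)$ of the elements of $V$, and two distinct vertices are adjacent when they commute. We let $A(\Gamma)$ act on the left by $h\cdot x=hxh^{-1}$. The right action used in \cite{BSS} has the same translation lengths, since $\tau(g)=\tau(g^{-1})$. The graph $\Gamma^e$ is connected, because the translates of $\Gamma$ contain all its vertices and $\Gamma$ meets $s^{\pm1}\cdot\Gamma$ for each $s\in V$. We write $d$ for its edge metric.

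\begin{lem}\label{lem:path}
Let $h\in A(\Gamma)$ and $m=d(v_0,h\cdot v_0)$. Then there are a closed walk $v_0,v_1,\dots,v_m=v_0$ in $\Gamma$ and elements $h_i\in\langle\st(v_i)\rangle$ with $h=h_0h_1\cdots h_m$.
\end{lem}

\begin{proof}
Let $u,v\in V$, and suppose that $y=f\cdot u$ is adjacent to $v$ in $\Gamma^e$. Let $\rho$ be the retraction of $A(\Gamma)$ onto $\langle\st(v)\rangle$ that kills the other generators. By (F2) we have $y=\rho(y)=\rho(f)\rho(u)\rho(f)^{-1}$. Since $y\ne1$ and $y\neq v$, it follows that $u\in\lk(v)$ and $y=\rho(f)\cdot u$.

Apply this to the successive edges of a geodesic from $v_0$ to $h\cdot v_0$. Its $i$-th vertex takes the form $h_0\cdots h_{i-1}\cdot v_i$ with $v_i\in\lk(v_{i-1})$ and $h_{i-1}\in\langle\st(v_{i-1})\rangle$. In particular, $h\cdot v_0=h_0\cdots h_{m-1}\cdot v_m$. Abelianizing gives $v_m=v_0$, and then $h_m=(h_0\cdots h_{m-1})^{-1}h$ lies in $\langle\st(v_m)\rangle$ by (F2).
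\end{proof}

\subsection{Labelled words}
Let $W$ be a reduced word representing $h$, and let $m=d(v_0,h\cdot v_0)$. We refer to the letters of $W$ by their positions, and write $s_p$ for the generator of the letter $p$.

\begin{defn*}
A \emph{labelling} of $W$ consists of a closed walk $v_0,v_1,\dots,v_m=v_0$ in $\Gamma$ and a label $\lambda(p)\in\{0,\dots,m\}$ for each letter $p$, such that
\begin{itemize}
\item[(L1)] $s_p\in\st(v_{\lambda(p)})$ for every $p$;
\item[(L2)] $\lambda(p)\le\lambda(q)$ whenever $p<q$ and $s_p,s_q$ do not commute.
\end{itemize}
An \emph{inversion} is a pair of letters $p<q$ with $\lambda(p)>\lambda(q)$.
\end{defn*}

\begin{lem}\label{lem:exist}
Every reduced word has a labelling.
\end{lem}

\begin{proof}
By Lemma \ref{lem:path}, the element $h$ is represented by a word $U_0\cdots U_m$ in which each $U_i$ uses only generators from $\st(v_i)$. Deleting a cancelling pair as in (F1) preserves this form, so we may assume that this word is reduced. Give the letters of $U_i$ the label $i$. Then (L1) and (L2) hold, and they persist under swaps if each letter keeps its label. By (F1), swaps turn this word into $W$.
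\end{proof}

Given a labelling, let $W_i$ be the subsequence of $W$ formed by the letters with label $i$. We \emph{sort} $W$ by repeatedly exchanging two consecutive letters whose labels strictly decrease. This exchanges each inversion once and no other pair, and it ends with the word $W_0W_1\cdots W_m$. By (L2), every exchange is a swap. In the same way, any subsequence of $W$ can be sorted without changing the element it represents.

Let $f_p$ be the element represented by the first $p$ letters of $W$. We define vertices of $\Gamma^e$ by
$$x_i=W_0\cdots W_i\cdot v_i\qquad\text{and}\qquad z_p=f_{p-1}\cdot s_p.$$

\begin{lem}\label{lem:inv}
For every labelling of $W$, the following hold.
\begin{enumerate}
\item The sequence $x_0,\dots,x_m$ is a geodesic from $v_0$ to $h\cdot v_0$.
\item If $p<q$ is an inversion, then $d(z_p,z_q)\le1$ and $\lambda(p)-\lambda(q)\le3$.
\end{enumerate}
\end{lem}

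\begin{proof}
(1) By (L1), $W_i$ fixes $v_i$. Hence $x_0=v_0$, and $\{x_i,x_{i+1}\}$ is the image of the edge $\{v_i,v_{i+1}\}$ under $W_0\cdots W_i$. Sorting shows that $x_m=h\cdot v_0$. This path has length $m=d(v_0,h\cdot v_0)$.

(2) Suppose that two consecutive commuting letters, with generators $s$ and $t$, follow a prefix $f$. Their vertices $z$ are $f\cdot s$ and $f\cdot t$, both before and after they are swapped, and these two vertices commute. The swap does not affect the vertices of the other letters. So each letter $p$ keeps its vertex $z_p$ while $W$ is sorted, and $d(z_p,z_q)\le 1$ for every inversion $p<q$.

Now let $p$ be any letter, put $i=\lambda(p)$, and compute $z_p$ in the sorted word. We get $z_p=W_0\cdots W_{i-1}\cdot y$ with $y\in\langle\st(v_i)\rangle$. Therefore $z_p$ commutes with $x_i=W_0\cdots W_{i-1}\cdot v_i$. For an inversion $p<q$, part (1) then gives
$$\lambda(p)-\lambda(q)=d(x_{\lambda(p)},x_{\lambda(q)})\le d(x_{\lambda(p)},z_p)+d(z_p,z_q)+d(z_q,x_{\lambda(q)})\le3.\qedhere$$
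\end{proof}

\begin{exmp}
This example is adapted from \cite{LL23}. Let $V=\{t_0,\dots,t_4\}$, with $t_i$ adjacent to $t_j$ when $|i-j|\ge2$, and let $v_0=t_4$. The word $W=(t_0t_1t_2t_3t_4)^2$ has a labelling with walk $t_4,t_0,t_4$ and labels $0,0,0,1,1,0,0,1,1,1$. There are four inversions. Sorting gives $W_0=t_0t_1t_2t_0t_1$ and $W_1=t_3t_4t_2t_3t_4$, while $W_2$ is empty.
\end{exmp}

\section{Transit sets}\label{sec:transit}

In this section, $g$ is a loxodromic automorphism of an arbitrary connected graph.

\begin{thm}\label{thm:transit}
If $F$ is a transit set for $g$, then $k\tau(g)=d(y,g^k\cdot y)$ for some $y\in F$ and $1\le k\le|F|$. Thus $k\tau(g)$ is an integer, and $g^k$ translates along a bi-infinite geodesic.
\end{thm}

\begin{proof}
Call a sequence $y_0,\dots,y_k$ in $F$ a \emph{loop} if $y_0=y_k$ and $1\le k\le|F|$. There are finitely many loops. Choose one that minimizes the ratio of its cost to $k$. Let $\mu$ be this ratio, and put $y=y_0$. By \eqref{eq:tau} and the triangle inequality,
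\begin{equation}\label{eq:loop}
k\tau(g)\le d(y,g^k\cdot y)\le k\mu.
\end{equation}

Any sequence in $F$ with more than $|F|$ terms contains a loop $y'_i,\dots,y'_j$ of consecutive terms. Deleting $y'_{i+1},\dots,y'_j$ removes $j-i$ terms and lowers the cost by at least $(j-i)\mu$. Repeating this shows that every $n$-term sequence in $F$ costs at least $(n-|F|)\mu$. Since $F$ is a transit set, we get $\mu\le\tau(g)$. So equality holds throughout \eqref{eq:loop}.

Finally, \eqref{eq:tau} gives $d(y,g^{jk}\cdot y)\ge jk\tau(g)=j\,d(y,g^k\cdot y)$ for all $j\ge1$. Hence the $\langle g^k\rangle$-translates of a geodesic from $y$ to $g^k\cdot y$ form a bi-infinite geodesic.
\end{proof}

\section{Discrete rational length spectrum: general case}\label{sec:general}

\begin{prop}\label{prop:general}
Every loxodromic $g\in A(\Gamma)$ has a transit set in $\Gamma^e$ with at most $|V|\cdot8^{|V|}$ vertices.
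\end{prop}

\begin{proof}
After conjugating, we may assume that $g$ is represented by a cyclically reduced word $w$, say of length $\ell$. The vertices attached to the letters of $www\cdots$ satisfy $z_{p+\ell}=g\cdot z_p$. Since $\tau(g)>0$, there is an integer $K\ge1$ such that
\begin{equation}\label{eq:K}
d(z_p,g^j\cdot z_q)\ge2\qquad\text{for all $1\le p,q\le\ell$ and $j>K$.}
\end{equation}

For each $n\ge1$, the word $W=w^{n+K}$ has a labelling by Lemmas \ref{lem:power} and \ref{lem:exist}. Choose one for which \emph{the sum of the labels is least}, and let $x_0,\dots,x_m$ be its geodesic. For $1\le c\le n$, let $e_c$ be the largest label in the first $c$ copies of $w$, and put
$$y_c=g^{-c}\cdot x_{e_c}.$$
Since $e_1\le\dots\le e_n$, the cost of $y_1,\dots,y_n$ is
$$\sum_{c=1}^{n-1}d(x_{e_c},x_{e_{c+1}})\le m=d(v_0,g^{n+K}\cdot v_0)=n\tau(g)+o(n).$$
So it is enough to show that $y_c$ takes at most $|V|\cdot8^{|V|}$ values as $n$ and $c$ vary.

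Fix $n$ and $c$. Write $e=e_c$ and $W=ab$, where $a=w^c$. The word $b$ begins with $w^K$. Define the \emph{depth} of a letter $q$ of $b$ to be $\max\{e-\lambda(q),0\}$. A letter of positive depth forms an inversion with a letter of $a$ labelled $e$. By Lemma \ref{lem:inv}(2) and \eqref{eq:K}, it has depth at most $3$ and lies in the prefix $w^K$ of $b$. For $j=1,2,3$, let $B_j$ be the subsequence of $b$ formed by the letters of depth $j$, and let $T_j\subseteq V$ be the set of their generators.

Consider the subsequence of $W$ formed by the letters with label at most $e$. It contains all of $a$. Sorting it gives $W_0\cdots W_e$. Sorting only its part in $b$ gives $aB_3B_2B_1B_0$, where $B_0$ consists of letters labelled $e$ and so fixes $v_e$. These two words represent the same element. Therefore
\begin{equation}\label{eq:y}
y_c=B_3B_2B_1\cdot v_e.
\end{equation}

Say that $j\in\{1,2,3\}$ is \emph{available} to a letter $q$ of $b$ if $s_q\in T_j$ and every earlier letter of $b$ that does not commute with $s_q$ has depth at least $j$. We claim that \emph{the depth of $q$ is the largest $j$ available to $q$, or $0$ if none is available.}

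If the depth of $q$ is positive, then it is available to $q$ by (L2). Suppose that some available $j$ exceeds the depth of $q$, so that $e-j<\lambda(q)$. As $s_q\in T_j$, some letter $q'$ of $b$ has generator $s_q$ and label $e-j$. Conditions (L1) and (L2) for $q'$ show that $s_q\in\st(v_{e-j})$, and that every letter of $a$ not commuting with $s_q$ has label at most $e-j$. By availability, the same bound holds for the letters of $b$ that precede $q$ and do not commute with $s_q$. Hence lowering $\lambda(q)$ to $e-j$ gives another labelling. This contradicts minimality and proves the claim.

By the claim, once $T_1,T_2,T_3$ are known, we can compute the depths in the prefix $w^K$ of $b$ from left to right, by a rule that involves neither $n$ nor $c$. These depths determine $B_1,B_2,B_3$. By \eqref{eq:y}, the vertex $y_c$ is therefore determined by $(v_e,T_1,T_2,T_3)$. There are at most $|V|\cdot8^{|V|}$ such quadruples.
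\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be loxodromic. By Proposition \ref{prop:general} and Theorem \ref{thm:transit}, there is $1\le k\le N$ such that $g^k$ translates along a bi-infinite geodesic and $k\tau(g)\in\mathbb Z$. Hence $N!\,\tau(g)\in\mathbb Z$. All other elements have $\tau(g)=0$.
\end{proof}

\begin{rem}[Degree]
The same count gives a bound in terms of the maximum degree $D$ of $\Gamma$ alone. Let $t$ be the generator of the last letter of $a$ labelled $e$. By (L2), $t$ commutes with the last letter of $w$, and each $T_j$ is contained in $\st(t)$. By (L1), $v_e\in\st(t)$. So one may also take $N=(D+1)^2\,8^{D+1}$.
\end{rem}

\section{Small denominators: large girth}\label{sec:girth}

This section is not needed for Theorem \ref{thm:main}. Assume that $\Gamma$ has no cycle of length less than $6$. For distinct $s,t\in V$, put $F(s,t)=\{s,t\}$ if $s$ and $t$ are adjacent, and $F(s,t)=\lk(s)$ otherwise.

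\begin{lem}\label{lem:girth}
If $x\in\st(s)$ and $y\in\st(t)$, then some geodesic of $\Gamma$ from $x$ to $y$ meets $F(s,t)$.
\end{lem}

\begin{proof}
We may assume that $x,y\notin F(s,t)$. If $s$ and $t$ are not adjacent, then $x=s\ne y$, and the second vertex of any geodesic lies in $\lk(s)$. If they are adjacent, then $x,s,t,y$ is an embedded path, because $\Gamma$ has no triangle. It is a geodesic, since a shorter path from $x$ to $y$ would produce a cycle of length at most $5$.
\end{proof}

The rerouting in the next proof is adapted from \cite[Section 5]{BSS}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $g$ be a loxodromic. After conjugating, it is represented by a cyclically reduced word $w$ of length $\ell$. Since $g$ fixes no vertex, $w$ involves at least two generators. After a cyclic permutation, its last and first letters have distinct generators $s$ and $t$, respectively. The maximum degree $D$ of $\Gamma$ is at least $2$, as $A(\Gamma)$ is not abelian. So $|F(s,t)|\le D$, and by Theorem \ref{thm:transit} it suffices to show that $F(s,t)$ is a transit set for $g$.

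For a word with successive generators $s_1,\dots,s_L$, define a \emph{route} to be a sequence $u_0,\dots,u_{L+1}$ in $V$ with $u_0=u_{L+1}=v_0$ and $u_p\in\st(s_p)$ for $1\le p\le L$. Its length is $\sum_{p=0}^{L} d_\Gamma(u_p,u_{p+1})$, where $d_\Gamma$ is the edge metric of $\Gamma$.

A swap does not increase the least length of a route. This is clear if the two letters have the same generator. If $s_p$ and $s_{p+1}$ are adjacent, then by Lemma \ref{lem:girth} one of them lies on a geodesic from $u_p$ to $u_{p+1}$. Replacing both $u_p$ and $u_{p+1}$ by this vertex gives a route for the swapped word that is no longer.

Take a labelling of $W=w^{n+1}$, and let $m=d(v_0,g^{n+1}\cdot v_0)$. Assigning $v_i$ to each letter of $W_i$ gives a route of length at most $m$ for the sorted word. Hence $W$ itself has a route $(u_p)$ of length at most $m$. Choose geodesics $\gamma_p$ of $\Gamma$ from $u_p$ to $u_{p+1}$. By Lemma \ref{lem:girth}, we may arrange that $\gamma_{c\ell}$ contains a vertex $y_c\in F(s,t)$ for each $1\le c\le n$.

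Since $f_{p-1}\cdot u_p=f_p\cdot u_p$, the paths $f_p\cdot\gamma_p$ join up to a path in $\Gamma^e$ of length at most $m$. Since $f_{c\ell}=g^c$, this path visits $g\cdot y_1,\dots,g^n\cdot y_n$ in order. So the cost of $y_1,\dots,y_n$ is at most $m=n\tau(g)+o(n)$.
\end{proof}

\end{document}
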